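\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\shd}{\mathcal{D}}
\newcommand{\she}{\mathcal{E}}
\newcommand{\shi}{\mathcal{I}}
\newcommand{\shk}{\mathcal{K}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\shs}{\mathcal{S}}
\newcommand{\sht}{\mathcal{T}}
\newcommand{\car}{\mathrm{char}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rhom}{R\mathcal{H}om}
\newcommand{\thom}{\mathcal{T}hom}
\newcommand{\tmu}{\mathcal{T}\mu hom}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\plus}{\mathbin{\widehat{+}}}
\newcommand{\Drc}{D^b_{\R\text{-}c}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
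\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Micro-support of temperate solutions\\ of arbitrary coherent $\shd$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a complex manifold, $\shm$ any coherent $\shd_X$-module and $F$ an $\R$-constructible sheaf. We bound the micro-support of $\rhom_{\shd_X}(\shm,\thom(F,\sho_X))$, and of its microlocalization, in terms of $SS(F)$ and the annihilator of $\gr\shm$, and we solve the corresponding Cauchy problem. If $\shm$ is regular along an involutive variety $V$ which is smooth off the zero section, the bound is $V\plus SS(F)^a$. Kashiwara, Monteiro Fernandes and Schapira obtained this for vector subbundles. We show that smoothness cannot be dropped, and that for smooth $V$ the microlocal bound, taken with holomorphic parameters, is equivalent to regularity.
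\end{abstract}

\section{Introduction}

Propagation for analytic linear systems is a matter of geometry as long as no growth condition is imposed. If $\shm$ is a coherent $\shd_X$-module on a complex manifold $X$ and $F$ is an $\R$-constructible sheaf, the solutions of $\shm$ in $\rhom(F,\sho_X)$ have their micro-support in $\car(\shm)\plus SS(F)^a$, see \cite{KS1}. Distributions and meromorphic functions call for the temperate functor $\thom(F,\sho_X)$ of \cite{K}, and then the lower order terms of the system matter.

Kashiwara, Monteiro Fernandes and Schapira \cite{KMS} proved that
\begin{equation}\label{eq:old}
SS\bigl(\rhom_{\shd_X}(\shm,\thom(F,\sho_X))\bigr)\subset V\plus SS(F)^a
\end{equation}
when $V$ is an involutive \emph{vector subbundle} of $T^*X$ and $\shm$ is regular along $V$ in the sense of \cite{KO}. They also proved a microlocal estimate for Andronikof's functor $\tmu$, assuming that $V$ is a regular involutive submanifold and that $\tmu(F,\sho_X)$ is concentrated in one degree.

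Martins \cite{Ma} reproved \eqref{eq:old} through the regularity of ind-sheaves introduced in \cite{KS3}. Sakamoto \cite{Sa} recently extended it to multi-microlocalizations. Both work with vector subbundles. Whitney solutions were studied by Yamazaki \cite{Y}. Monteiro Fernandes \cite{MF} allows any $\shm$, but requires $F$ to be an inverse image by a smooth morphism; her bound is of a different kind and uses the $1$-characteristic variety. For distributions, D'Agnolo and Tonin \cite{DT} solved the hyperbolic Cauchy problem for systems regular along a regular involutive submanifold of real type.

Here we make no assumption on $\shm$ or on $F$. The price is that the characteristic variety has to be taken with a scheme structure. Let $\shi$ be the annihilator of $\gr\shm$ for a good filtration. We define a closed cone $\shi\plus SS(F)^a$ and prove
\begin{equation}\label{eq:new}
SS\bigl(\rhom_{\shd_X}(\shm,\thom(F,\sho_X))\bigr)\subset \shi\plus SS(F)^a,
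\end{equation}
together with a microlocal version in which no concentration is assumed. The same theorem yields \eqref{eq:old} for every $V$ which is smooth off the zero section. It covers, for instance, the wave operator, whose characteristic variety is not a subbundle, and the operator $x_1D_1+\lambda x_2D_2$ ($\lambda\ne0$), whose characteristic variety is not even regular involutive.

We then examine the two hypotheses which remain in \eqref{eq:old}. Smoothness cannot be removed: \eqref{eq:old} is false for a union of two subbundles, whereas \eqref{eq:new} is optimal for distribution solutions of operators with constant coefficients and given principal part. Regularity is necessary, in the sense that for smooth $V$ it follows from the microlocal estimate with holomorphic parameters. For holonomic modules, a criterion of regularity by temperate solutions was conjectured in \cite{KS3} and has just been proved by Ito and Sakamoto \cite{IS}. Our criterion is a different one and does not require holonomicity.

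The proof of the estimates has two steps. First we add one variable $t_j$ for each local generator $f_j$ of the ideal, and we use the Hamiltonian flows of the functions $t_jf_j$ to replace the ideal by a smooth involutive manifold. Then we cut $F$ microlocally into finitely many pieces, each of which can be treated with a single operator. From \cite{KMS} we use \eqref{eq:old} for partial de Rham systems, and we borrow the arguments of its Sections 6 and 7 in our Section~\ref{sec:cauchy} and Lemma~\ref{lem:base}.

\section{Notations and main results}

Our notations for sheaves are those of \cite{KS1}. On a complex manifold, a holomorphic covector is identified with its real part. We write $\pi\colon T^*X\to X$ for the projection and $\dot\pi\colon\dot T^*X\to X$ for its restriction to the complement of the zero section. We set $D_x=\partial/\partial x$,
\[
H_f=\sum_i(\partial_{\xi_i}f\,\partial_{x_i}-\partial_{x_i}f\,\partial_{\xi_i}),\qquad \{f,g\}=H_fg .
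\]
For closed cones $A,B\subset T^*X$, a point $(x;\theta)$ lies in $A\plus B$ if there are $(x_n;\zeta_n)\in A$ and $(y_n;\xi_n)\in B$ with $x_n,y_n\to x$, $\zeta_n+\xi_n\to\theta$ and $|x_n-y_n||\zeta_n|\to0$.

Let $\she_X$ be the ring of microdifferential operators \cite{SKK,S}, $\she_X(m)$ its part of order $\le m$, and $\sigma_m$ the symbol of order $m$. Throughout, $\shm$ is a coherent $\shd_X$-module and $F\in\Drc(\C_X)$. We put $\she_X\shm=\she_X\otimes_{\pi^{-1}\shd_X}\pi^{-1}\shm$ and
\begin{align*}
\shs(\shm,F)&=\rhom_{\shd_X}(\shm,\thom(F,\sho_X)),\\
\sht(F)&=\tmu(F,\sho_X),\\
\shs^\mu(\shm,F)&=\rhom_{\pi^{-1}\shd_X}(\pi^{-1}\shm,\sht(F)).
\end{align*}
For $p\in\dot T^*X$, a \emph{lattice} in a finitely generated $\she_{X,p}$-module is a finitely generated $\she_X(0)_p$-submodule which generates it.

\begin{definition}
Let $I$ be an ideal of $\sho_{T^*X,p}$ generated by homogeneous functions. We call $\shm$ \emph{regular along $I$ at $p$} if $(\she_X\shm)_p$ has a lattice $L$ such that $AL\subset L$ for every $A\in\she_X(1)_p$ with $\sigma_1(A)\in I$.

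If $\shi$ is a coherent graded ideal of $\gr\shd_X$, we call $\shm$ \emph{regular along $\shi$} if it is regular along $\sho_{T^*X,p}\,\shi$ at every $p\in\dot T^*X$.
\end{definition}

For the ideal $\shi_V$ of a closed $\C^\times$-conic analytic set $V$, this is regularity along $V$ in the sense of \cite{KO}. Once non-reduced ideals are allowed, regularity is no restriction: \emph{every $\shm$ is regular along the annihilator of $\gr\shm$, for any good filtration} (Lemma~\ref{lem:gr}).

In local coordinates, let $P_1,\dots,P_k$ be homogeneous generators of $\shi$, of degrees $m_1,\dots,m_k$. Set
\[
d_\shi(x;\zeta)=\sum_j|P_j(x;\zeta)|\,|\zeta|^{1-m_j},\qquad d_\shi(x;0)=0 .
\]
For a closed cone $\Lambda\subset T^*X$, define
\begin{multline}\label{eq:defplus}
\shi\plus\Lambda=\{(x;\theta);\ \text{there are }(x_n;\xi_n)\in\Lambda\\
\text{with } x_n\to x\text{ and } d_\shi(x_n;\theta-\xi_n)\to0\}.
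\end{multline}
This is a closed cone, independent of the choices made (Lemma~\ref{lem:plus}).

\begin{theorem}\label{T:main}
If $\shm$ is regular along $\shi$, in particular if $\shi$ annihilates $\gr\shm$, then
\[
SS(\shs(\shm,F))\subset\shi\plus SS(F)^a .
\]
\end{theorem}

Combining this with Lemma~\ref{lem:plus}~(iii), we get:

\begin{corollary}\label{C:smooth}
Let $V\subset T^*X$ be a closed $\C^\times$-conic involutive analytic set, smooth outside the zero section. If $\car(\shm)\subset V$ and $\shm$ is regular along $V$, then $SS(\shs(\shm,F))\subset V\plus SS(F)^a$.
\end{corollary}

For a complex submanifold $Z$, let $\shm_Z$ be the induced system.

\begin{theorem}\label{T:cauchy}
Let $\shm$ be regular along $\shi$, and let $Z$ be a closed real analytic submanifold of $X$ with $T^*_ZX\cap(\shi\plus SS(F)^a)\subset T^*_XX$. Then
\[
\shs(\shm,F)|_Z\xrightarrow{\ \sim\ }\shs(\shm,F\otimes\rsect_Z\C_X)|_Z .
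\]
If $Z$ is a complex submanifold, then $\shs(\shm,F)|_Z\simeq\shs(\shm_Z,F|_Z)$.
\end{theorem}

\begin{corollary}\label{C:db}
Let $N\subset M$ be real analytic manifolds with complexifications $Z\subset X$, and let $\shm$ be regular along $\shi$. If no nonzero covector of $T^*_NM$ lies in $\shi\plus T^*_MX$, then
\[
\rhom_{\shd_X}(\shm,\shd b_M)|_N\simeq\rhom_{\shd_Z}(\shm_Z,\shd b_N).
\]
\end{corollary}

For $\shi=\shi_V$ with $V$ smooth off the zero section, the hypothesis is the usual hyperbolicity of $V$. Thus the theorem of \cite{DT} holds without assuming that $V$ is regular involutive or of real type.

We come to the microlocal statements. For $p\in\dot T^*X$ and an ideal $I\subset\sho_{T^*X,p}$, let $C_p(I,\Lambda)$ be the set of $\vartheta\in T^*_p(T^*X)$ for which there are $\rho_n\in\Lambda$ and $c_n>0$ with
\begin{equation}\label{eq:defC}
\rho_n\to p,\qquad c_n\to\infty,\qquad c_nf(\rho_n)\to-\la\vartheta,H_f(p)\ra\quad\text{for all }f\in I .
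\end{equation}
It suffices to check the last condition on generators of $I$. If $I$ is the ideal of a submanifold $V$, we write $C_p(V,\Lambda)$. Through the Hamiltonian isomorphism, this is the fiber at $p$ of the normal cone $C(V,\Lambda)$, which is the bound $\rho_V^{-1}(C_V(\Lambda)^a)$ of \cite{KMS}.

\begin{theorem}\label{T:micro}
If $\shm$ is regular along $I$ at $p\in\dot T^*X$, then
\[
SS(\shs^\mu(\shm,F))\cap T^*_p(T^*X)\subset C_p(I,SS(F)).
\]
\end{theorem}

For smooth varieties there is a converse.

\begin{theorem}\label{T:converse}
Let $V$ be a closed $\C^\times$-conic involutive submanifold of a $\C^\times$-conic open set $U\subset\dot T^*X$, and assume $\car(\shm)\cap U\subset V$. The following conditions are equivalent.
\begin{enumerate}
\item $\shm$ is regular along $V$ at every point of $U$.
\item For every complex manifold $S$, every $F\in\Drc(\C_{X\times S})$ and every $p\in U\times T^*S$, the fiber at $p$ of $SS(\shs^\mu(\shm\boxtimes\shd_S,F))$ is contained in $C_p(V\times T^*S,SS(F))$.
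\end{enumerate}
\end{theorem}

The last statement tests Theorem~\ref{T:main} on singular varieties. Its content is the classical fact that only strictly hyperbolic polynomials stay hyperbolic under all lower order perturbations \cite[\S12.4]{H}.

\begin{proposition}\label{P:sharp}
Let $M=\R^n\subset X=\C^n$ and $\theta\in\R^n\setminus\{0\}$. Let $\shi$ be generated by a homogeneous polynomial $P(\xi)$ of degree $m\ge1$. Then $(0;\theta)\in\shi\plus T^*_MX$ if and only if there is a polynomial $Q$ of degree $<m$ such that
\[
(0;\theta)\in SS\bigl(\rhom_{\shd_X}(\shd_X/\shd_X(P+Q)(D),\shd b_M)\bigr).
\]
\end{proposition}

Take $n=3$, $P=\xi_1^2-\xi_2^2$ and $\theta=dx_1$. The ideal $\shi$ is reduced, so all these modules are regular along $V=\{P=0\}$. Since $P(\theta+i\lambda\,dx_3)=1$ for all $\lambda$, we have $(0;\theta)\in\shi\plus T^*_MX$. On the other hand $|\re\xi_1|=|\re\xi_2|$ on $V\plus T^*_MX$. Hence \emph{Corollary~\ref{C:smooth} is false for singular $V$}.

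\begin{remark}
We do not know whether the parameter space $S$ can be omitted from Theorem~\ref{T:converse}. The estimate \eqref{eq:old} alone does not imply regularity, since it holds trivially for any holonomic module on a curve. Nor do we claim that Theorem~\ref{T:main} is optimal for each individual module: for regular holonomic $\shm$, the estimate \eqref{eq:old} holds with $V=\car(\shm)$, singular or not, by \cite{K} and \cite{KS1}.
\end{remark}

\section{Regularity along an ideal}

Fix $p\in\dot T^*X$ and write $E=\she_{X,p}$, $E(m)=\she_X(m)_p$. We recall from \cite{SKK,S} that $E(0)$ is noetherian, that $E(-1)$ lies in its Jacobson radical, and that $E$ is noetherian, of finite global dimension, and flat over $\shd_{X,\pi(p)}$.

Let $L=\sum_iE(0)u_i$ be a lattice in $N$. Every finitely generated $E(0)$-submodule of $N$ lies in some $E(k)L$, and $L$ meets every submodule of $N$ in a lattice. If $A\in E(1)$ and $Au_i\in L$ for all $i$, then $A$ preserves every $E(k)L$, because $[A,E(k)]\subset E(k)$. In particular, if the stalk at $p$ of a coherent module has a lattice stable by $A$, so do the nearby stalks. Put
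\[
J(L)=\{\sigma_1(A);\ A\in E(1),\ AL\subset L\}.
\]

\begin{lemma}\label{lem:J}
The set $J(L)$ is a finitely generated module over the germs of functions homogeneous of degree $0$, and is closed under the Poisson bracket. Every $A\in E(1)$ whose symbol lies in the ideal generated by $J(L)$ preserves $L$. If $N\neq0$, all elements of $J(L)$ vanish at $p$.
\end{lemma}

\begin{proof}
The operators of $E(1)$ preserving $L$ form a Lie algebra and a left $E(0)$-module containing $E(0)$, and the ring of germs of degree $0$ is noetherian. In a relation $\sigma_1(A)=\sum c_jf_j$ with $f_j\in J(L)$, the $c_j$ can be made homogeneous of degree $0$, by restricting them to a hypersurface transversal to the Euler field and extending by homogeneity. This gives the first two assertions. If $AL\subset L$ and $\sigma_1(A)(p)\ne0$, then $L\subset A^{-1}L\subset E(-1)L$, so $L=0$ by Nakayama's lemma.
\end{proof}

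\begin{lemma}\label{lem:gr}
If $\shi$ annihilates $\gr\shm$ for a good filtration, then $\shm$ is regular along $\shi$.
\end{lemma}

\begin{proof}
Locally, $\shm_k=\sum_i\shd_X(k-k_i)u_i$. Put $L=\sum_iE(-k_i)u_i$. Let $P\in\shd_X(m)$ with $\sigma_m(P)\in\shi$. Then $Pu_i\in\shm_{k_i+m-1}$ and $[P,E(-k_i)]\subset E(m-1-k_i)$, so $PL\subset E(m-1)L$. Hence $RP$ preserves $L$ for any elliptic $R$ of order $1-m$. Apply Lemma~\ref{lem:J}.
\end{proof}

For $a\in\C^n\setminus\{0\}$, let $D_a=\sum a_iD_{x_i}$.

\begin{lemma}\label{lem:ext}
Let $N$ be a finitely generated $E$-module with a lattice stable by $D_a$, and let $H$ be an $E$-module on which $D_a$ is bijective. Then $\Ext^j_E(N,H)=0$ for all $j$.
\end{lemma}

\begin{proof}
If $\la\xi,a\ra\ne0$ at $p$, then $N=0$. Otherwise $N$ is regular along the regular involutive hypersurface $\{\la\xi,a\ra=0\}$. By \cite{KO} (see \cite[\S7.2]{KMS}) there is an exact sequence $0\to N'\to(E/ED_a)^k\to N\to0$, and $N'$ again has a lattice stable by $D_a$. Since $\RHom_E(E/ED_a,H)=0$, we have $\Ext_E^j(N,H)\simeq\Ext_E^{j-1}(N',H)$. Induction on $j$, starting from $j<0$, gives the result.
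\end{proof}

\begin{lemma}\label{lem:plus}
Let $V$ be the union of the zero section and the zero set of $\shi$, and let $\Lambda$ be a closed cone.
\begin{enumerate}
\item In \eqref{eq:defplus} one may replace $\theta-\xi_n$ by $\theta_n-\xi_n$ with $\theta_n\to\theta$. The set $\shi\plus\Lambda$ is a closed cone, independent of generators and coordinates.
\item $V\plus\Lambda\subset\shi\plus\Lambda$.
\item If $V\cap\dot T^*X$ is smooth and its ideal is generated by $\shi$, then equality holds in {\rm(ii)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Each function $P_j|\zeta|^{1-m_j}$ is smooth for $\zeta\neq0$ and positively homogeneous of degree $1$. Hence, locally in $x$,
\begin{equation}\label{eq:lip}
|d_\shi(x;\zeta)-d_\shi(y;\zeta')|\le C(|x-y||\zeta|+|\zeta-\zeta'|).
\end{equation}
A change of generators or of coordinates alters $d_\shi$ by a bounded factor. With a diagonal argument, this gives (i). Assertion (ii) follows from \eqref{eq:lip}, since $d_\shi=0$ on $V$.

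For (iii), let $(y_n;\xi_n)\in\Lambda$, $y_n\to x$, $\zeta_n=\theta-\xi_n$ and $d_\shi(y_n;\zeta_n)\to0$. If $(\zeta_n)$ has a bounded subsequence, then $(x;\theta)\in V+\Lambda$. Otherwise we may assume that $(y_n;\zeta_n/|\zeta_n|)$ tends to a point of $V\cap\dot T^*X$. Near that point the distance to $V$ is at most $Cd_\shi$. After rescaling we find $(x_n;\zeta'_n)\in V$ with
\[
|x_n-y_n||\zeta_n|+|\zeta_n'-\zeta_n|\le Cd_\shi(y_n;\zeta_n)\to0 .
\]
So $(x;\theta)\in V\plus\Lambda$.
\end{proof}

Adding the zero section to a closed cone $V$ does not change $V\plus\Lambda$ over $\pi(V)$. It is therefore harmless in Corollary~\ref{C:smooth}.

\section{Review on $\tmu$}\label{sec:review}

We collect the known results that we need. Write $\Drc(X;p)$ for the localization of $\Drc(\C_X)$ by the objects whose micro-support does not contain $p$. Write $\she_X^{\R,f}\supset\she_X$ for the ring of temperate microlocal operators of \cite{A}.

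\medskip\noindent
{\bf(T1)} (\cite{A}) The support of $\sht(F)$ lies in $SS(F)$, and there is a distinguished triangle in $D^b(\shd_X)$
\[
D'F\otimes\sho_X\to\thom(F,\sho_X)\to R\dot\pi_*\sht(F)\xrightarrow{+1}.
\]

\noindent
{\bf(T2)} For $U$ open in $\dot T^*X$, the ring $\she^{\R,f}_X(U)$ acts on the object $\sht(F)|_U$ of $D^b(\C_U)$. The action is compatible with restriction, functorial in $F$, and extends that of $\shd_X$.

\medskip\noindent
{\bf(T3)} Let $\chi\colon(\dot T^*X,p)\to(\dot T^*Y,q)$ be a germ of homogeneous complex contact transformation, and $\Phi\colon\chi_*\she_X\simeq\she_Y$ a quantization of it (such quantizations exist). There is an equivalence of triangulated categories $\Psi\colon\Drc(X;p)\to\Drc(Y;q)$ such that, for each $F$, in a neighborhood of $q$,
\[
SS(\Psi F)=\chi(SS(F)),\qquad \chi_*\sht(F)\simeq\sht(\Psi F).
\]
The last isomorphism holds in the derived category of sheaves and intertwines the actions of $P$ and $\Phi(P)$.

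\medskip\noindent
{\bf(T4)} (\cite{A}) Let $\shk$ be regular holonomic and $G=\rhom_{\shd_X}(\shk,\sho_X)$. Then $\sht(G)$ is the module $\she^{\R,f}_X\otimes_{\pi^{-1}\shd_X}\pi^{-1}\shk$, placed in degree $0$. If $\gamma\colon\dot T^*X\to P^*X$ is the projection, then $\gamma^{-1}R\gamma_*\sht(G)\simeq\she_X\shk$.

\medskip
Properties (T2) and (T3) go back to Andronikof \cite[\S5.5]{A}. For their formulation at the level of complexes see Waschkies \cite[\S3]{W2} and \cite[\S9.4]{W1}; see also \cite{G,P}. These sources use a quantization attached to a kernel. Any other one differs from it locally by conjugation by an elliptic operator of complex order \cite[Lemma 5.3]{PS}. Such an operator is invertible in $\she^{\R,f}_X$, so by (T2) the choice of $\Phi$ is immaterial. We shall not need to represent $\sht(F)$ by a complex of $\she_X$-modules.

For a real function $\psi$ of class $C^1$ vanishing at $p\in\dot T^*X$, set
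\[
H^j_{\psi,p}(F)=H^j\bigl(\rsect_{\{\psi\ge0\}}\sht(F)\bigr)_p .
\]
By (T2) this is an $\she_{X,p}$-module. A finite free resolution of $\shm$ and the flatness of $\she_X$ give a spectral sequence
\begin{equation}\label{eq:ss}
\Ext^i_{\she_{X,p}}\bigl((\she_X\shm)_p,H^j_{\psi,p}(F)\bigr)\Longrightarrow H^{i+j}\bigl(\rsect_{\{\psi\ge0\}}\shs^\mu(\shm,F)\bigr)_p .
\end{equation}
Taking $\psi=0$, we see that $\shs^\mu(\shm,F)$ is supported by $\car(\shm)\cap SS(F)$ on $\dot T^*X$.

We also need the construction of $\tmu$ (see \cite[\S7.1]{KMS}). Let $X$ be open in $\C^n$. The complex normal deformation of $X\times X$ along the diagonal has coordinates $(s,x,y)$, with $s\in\C$, and two maps to $X$, namely $p_1=x$ and $p_2=x-sy$. With $\Omega=\{s\in\R_{>0}\}$,
\begin{equation}\label{eq:def}
\shs^\mu(\shm,F)\simeq\Bigl(\shs(p_1^*\shm,\,p_2^{-1}F\otimes\C_\Omega)\big|_{s=0}\Bigr)^\wedge ,
\end{equation}
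where $\wedge$ is the Fourier--Sato transform in $y$. On micro-supports this transform sends $(x,y;\xi,\eta)$ to the covector $\xi\,dx-y\,d\eta$ at the point $(x;\eta)$, by \cite[Theorem 5.5.5]{KS1}.

\begin{lemma}\label{lem:dummy}
Let $T=\C^r$. Up to a shift,
\[
\shs^\mu(\shm\boxtimes\sho_T,F\boxtimes\C_T)\simeq\shs^\mu(\shm,F)\boxtimes\C_{T^*_TT}.
\]
\end{lemma}

\begin{proof}
For a smooth morphism $f$ one has $\shs(f^*\shm,f^{-1}F)\simeq f^{-1}\shs(\shm,F)$, by \cite[\S5]{KS2}. Apply this to the projection from the deformation space of $X\times T$ to that of $X$. The complex to be transformed in \eqref{eq:def} for $X\times T$ is then the external product of the one for $X$ with the constant sheaf on the tangent bundle of $T$. The Fourier--Sato transform of this constant sheaf is a shift of $\C_{T^*_TT}$.
\end{proof}

A vector $a\in\C^n$ will also be regarded as the real vector field on $T^*\C^n$ which generates the translations of the base by $\R a$.

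\begin{lemma}\label{lem:base}
Let $U\subset\dot T^*X$ be open and $a\ne0$. Assume $\re\la\zeta,a\ra\ge0$ for all $(x;\zeta)\in SS(F)\cap U$. If $p\in U$, $\psi(p)=0$ and $d\psi_p(a)>0$, then $D_a$ is bijective on $H^j_{\psi,p}(F)$ for all $j$.
\end{lemma}

\begin{proof}
Let $\shm=\shd_X/\shd_XD_a$. We must show that $d\psi_p\notin SS(\shs^\mu(\shm,F))$. Let $(\sigma,\xi,\eta)$ be dual to $(s,x,y)$. The module $p_1^*\shm$ is the partial de Rham system of the subbundle $V'=\{\sigma=0,\ \eta=0,\ \la\xi,a\ra=0\}$.

On $SS(p_2^{-1}F)$ we have $(\sigma,\xi,\eta)=(-\la\zeta,y\ra,\zeta,-s\zeta)$ with $(x-sy;\zeta)\in SS(F)$. On $SS(\C_\Omega)$ we have $\xi=\eta=0$. These two sets are non-characteristic for each other, so their sum contains $SS(p_2^{-1}F\otimes\C_\Omega)$. By \cite[Theorem 2.1]{KMS}, the micro-support of $\shs(p_1^*\shm,p_2^{-1}F\otimes\C_\Omega)$ lies in the closure of $V'+SS(p_2^{-1}F\otimes\C_\Omega)^a$. It therefore lies in the closure of the set where, for some $\zeta$,
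\begin{equation}\label{eq:set}
s\ge0,\qquad(x-sy;\zeta)\in SS(F),\qquad\eta=s\zeta,\qquad\la\xi+\zeta,a\ra=0 .
\end{equation}
Let $(x,y;\xi,\eta)$ be in the micro-support of the restriction to $s=0$, with $(x;\eta)=p$. By \cite[Corollary 6.4.4]{KS1}, it is a limit of points $(x_n,y_n;\xi_n,\eta_n)$ which satisfy \eqref{eq:set} with some $\zeta_n$ and some $s_n\to0$. For large $n$ we have $s_n>0$ and $(x_n-s_ny_n;s_n\zeta_n)\in SS(F)\cap U$. Hence $\re\la\xi_n,a\ra=-\re\la\zeta_n,a\ra\le0$. By \eqref{eq:def}, every covector of $SS(\shs^\mu(\shm,F))$ at $p$ is thus $\le0$ on $a$.
\end{proof}

\section{A decomposition lemma}

Let $Y=\C^n\times\C^r$, with coordinates $(x,t;\xi,\tau)$ on $T^*Y$. Fix $q=(0,0;\xi_0,0)$ with $\xi_0\ne0$, and fix $\beta\in\C^r\setminus\{0\}$. Call $G\in\Drc(Y;q)$ \emph{elementary} if there is $a\in\C^r$ with $\re\la\beta,a\ra>0$ such that $\re\la\tau,a\ra\ge0$ on $SS(G)$ near $q$.

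\begin{lemma}\label{lem:decomp}
Let $\Gamma\subset\C^r$ be an open convex cone containing $-\beta$. If $\tau\notin\Gamma$ on $SS(G)$ near $q$, then $G$ belongs to the triangulated subcategory of $\Drc(Y;q)$ generated by the elementary objects.
\end{lemma}

\begin{proof}
We use a variant of the cut-off by convolution of \cite[\S5.2]{KS1}. Let $v$ be a complete real analytic vector field on $Y$, with flow $\phi_s$. Denote again by $\phi_s$ the lift of the flow to $T^*Y$, and by $h_v(\rho)$ the value of the real covector $\rho$ on $v$. For a bounded interval $K$, put
\[
G_{v,K}=Rm_!(G\boxtimes\C_K),\qquad m(y,s)=\phi_s(y).
\]
The map $m$ is proper on $Y\times\overline K$, so $G_{v,K}$ is $\R$-constructible. By \cite[Propositions 5.4.1 and 5.4.4]{KS1}, if $\rho\in SS(G_{v,K})$ there is $s\in\overline K$ with $\phi_{-s}(\rho)\in SS(G)$ and $(s;h_v(\rho))\in SS(\C_K)$. In particular:
\begin{itemize}
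\item[(a)] if $K=(0,\eps]$, then $h_v(\rho)\le0$;
\item[(b)] if $K=[0,\eps]$, then $h_v(\rho)\ge0$ or $s=\eps$.
\end{itemize}
There is a distinguished triangle
\begin{equation}\label{eq:tri}
G_{v,(0,\eps]}\to G_{v,[0,\eps]}\to G\xrightarrow{+1}.
\end{equation}

\emph{Choice of the data.} Using a small simplicial cone around $-\beta$, choose a real basis $a_1,\dots,a_{2r}$ of $\C^r$ such that
\begin{equation}\label{eq:basis}
\re\la\beta,a_j\ra=1,\qquad\{\tau;\ \re\la\tau,a_j\ra\le0\text{ for all }j\}\subset\Gamma\cup\{0\}.
\end{equation}
Choose $e\in\C^n$ such that $\kappa:=-\re\la\xi,e\ra$ equals $1$ at $q$. Let $U$ be a neighborhood of $q$ such that $\kappa>0$ on $U$ and $\tau\notin\Gamma$ on $SS(G)\cap U$. For $0<c\le1$, put $\ell=c+\re\la\beta,t\ra$ and $v=\ell\cdot e$. Then
\[
\phi_s(x,t;\xi,\tau)=(x+s\ell e,\,t;\,\xi,\,\tau+s\kappa\beta),\qquad h_v=-\kappa\ell .
\]
Choose $\delta>0$ and a neighborhood $U_1$ of $q$ with $\phi_{-s}(U_1)\subset U$ for all $s\in[0,\delta]$ and all $c\in(0,1]$. Next choose $\eps\in(0,1)$ and a neighborhood $U_2$ of $q$ whose translates by $-\sum s_ja_j$, $0\le s_j\le\eps$, lie in $U_1$. Finally fix $c<\eps$.

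\emph{Cutting the support.} Put $G_0=G_{v,(0,\delta]}$ and $G_0'=G_{v,[0,\delta]}$. We have $h_v(q)<0$, and the point $\phi_{-\delta}(q)\in U$ has $\tau=-\delta\beta\in\Gamma$. So $q\notin SS(G'_0)$ by (b). Moreover
\begin{equation}\label{eq:G0}
\ell\ge0\quad\text{and}\quad\tau\notin\Gamma\qquad\text{on }SS(G_0)\cap U_1 .
\end{equation}
The first condition comes from (a). The second holds because $\tau\in\Gamma$ implies $\tau-s\kappa\beta\in\Gamma$.

\emph{Cutting the directions.} For $1\le j\le2r$, put
\[
G_j=(G_{j-1})_{a_j,(0,\eps]},\qquad G'_j=(G_{j-1})_{a_j,[0,\eps]} .
\]
Let $\rho\in SS(G_j')\cap U_2$. For suitable $s_1,\dots,s_j\in[0,\eps]$, the translate of $\rho$ by $-\sum s_ia_i$ lies in $SS(G_0)\cap U_1$. Hence $\ell(\rho)\ge\sum s_i\ge s_j$. On the neighborhood $\{\ell<\eps\}$ of $q$ this forces $s_j<\eps$, and then $\re\la\tau,a_j\ra\ge0$ by (b). So $G_j'$ is elementary.

Translations do not change $\tau$. By (a) and \eqref{eq:G0}, on $SS(G_{2r})\cap U_2$ we have $\tau\notin\Gamma$ and $\re\la\tau,a_j\ra\le0$ for all $j$. Thus $\tau=0$ there by \eqref{eq:basis}, and $G_{2r}$ is elementary too. The triangles \eqref{eq:tri} build $G$ from $G_0',\dots,G'_{2r}$ and $G_{2r}$.
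\end{proof}

\section{Proof of Theorem \ref{T:micro}}

We may assume that $X$ is open in $\C^n$, that $\pi(p)=0$, and that $p\in\car(\shm)\cap SS(F)$. Let $\vartheta\notin C_p(I,SS(F))$. We have to show that $\vartheta\notin SS(\shs^\mu(\shm,F))$.

\subsection{Reduction to a smooth variety}

Let $L$ be a lattice which makes $\shm$ regular along $I$ at $p$, and let $f=(f_1,\dots,f_r)$, $r\geq1$, generate $J(L)$. The ideal generated by the $f_j$ contains $I$. By Lemma~\ref{lem:J},
\begin{equation}\label{eq:bracket}
f(p)=0,\qquad\{f_j,f_k\}=\sum_lc_{jkl}f_l,
\end{equation}
with $c_{jkl}$ homogeneous of degree $0$. Define $\beta\in\C^r$ by $\beta_j=\la\vartheta,H_{f_j}(p)\ra$.

There are no sequences $\rho_n\to p$ in $SS(F)$ and $c_n\to\infty$ with $c_nf(\rho_n)\to-\beta$. Taking $\rho_n=p$, we see that $\beta\ne0$. Taking $c_n=|\beta|/|f(\rho_n)|$, we see that
\begin{equation}\label{eq:avoid}
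\text{on $SS(F)$ near $p$, the map $f$ avoids an open cone containing $-\beta$.}
\end{equation}

Put $T=\C^r$, $Y=X\times T$, $q=(p,(0;0))\in T^*Y$ and
\[
\tilde\shm=\shm\boxtimes\sho_T,\qquad\tilde F=F\boxtimes\C_T,\qquad\tilde\vartheta=(\vartheta,0)\in T^*_q(T^*Y).
\]
By Lemma~\ref{lem:dummy}, it is enough to prove $\tilde\vartheta\notin SS(\shs^\mu(\tilde\shm,\tilde F))$.

\begin{lemma}\label{lem:chi}
There is a germ of homogeneous contact transformation $\chi$ of $T^*Y$ fixing $q$ such that $\tau\circ\chi=\tau+Bf$, where $B$ is a holomorphic $r\times r$ matrix, homogeneous of degree $0$, with $B(q)=1$.
\end{lemma}

\begin{proof}
The function $-t_jf_j$ is homogeneous of degree $1$ and vanishes to second order at $q$. Its Hamiltonian flow therefore fixes $q$, and is defined near $q$ up to time $1$. Let $\chi_j$ be the time $1$ map. By \eqref{eq:bracket}, along the flow
\[
\dot f_k=-t_j\sum_lc_{jkl}f_l,\qquad\dot\tau_k=\delta_{jk}f_j .
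\]
The first system is linear in $f$, and its coefficients vanish at $q$. Integrating, we get $f\circ\chi_j=B_jf$ with $B_j(q)=1$, and
\[
\tau_k\circ\chi_j=\tau_k+\delta_{jk}\sum_lb_{jl}f_l,\qquad b_{jl}(q)=\delta_{jl}.
\]
All these coefficients are homogeneous of degree $0$. Take $\chi=\chi_1\circ\dots\circ\chi_r$.
\end{proof}

Let $\Phi$ and $\Psi$ be attached to $\chi$ by (T3). The transformed data have the following three properties.
\begin{enumerate}
\item On $SS(\tilde F)$ we have $\tau=0$, hence $\tau\circ\chi=Bf$. By \eqref{eq:avoid} and $B(q)=1$, there is an open convex cone $\Gamma\ni-\beta$ such that $\tau\notin\Gamma$ on $SS(\Psi\tilde F)$ near $q$.

\item Let $\vartheta'$ be the covector at $q$ with $\chi^*\vartheta'=\tilde\vartheta$. Since $d(\tau_j\circ\chi)=d\tau_j+df_j$ at $q$, we have
\[
\la\vartheta',\partial_{t_j}\ra=\la\vartheta',H_{\tau_j}\ra=\la\tilde\vartheta,H_{\tau_j}+H_{f_j}\ra=\beta_j .
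\]
So, as a real covector, $\vartheta'$ takes the value $\re\la\beta,a\ra$ on $a\in T$.

\item The image of $L$ generates a lattice in $(\she_Y\tilde\shm)_q$. This lattice is stable by the $D_{t_j}$, which kill that image, and by the operators on $X$ with symbols $f_j$. By Lemmas~\ref{lem:J} and~\ref{lem:chi}, it is stable by the $\Phi^{-1}(D_{t_j})$. Hence, at all points near $q$, the stalk of $\Phi(\she_Y\tilde\shm)$ has a lattice stable by every $D_a$, $a\in T$.
\end{enumerate}

\subsection{End of the proof}

By (T1), the objects $F'$ such that $\tilde\vartheta\notin SS(\shs^\mu(\tilde\shm,F'))$ form a triangulated subcategory of $\Drc(Y;q)$. We want to show that it contains $\tilde F$. By (i) and Lemma~\ref{lem:decomp}, it suffices to show that it contains every $F'$ for which $\Psi F'$ is elementary.

Let then $a\in T$ satisfy $\re\la\beta,a\ra>0$, with $\re\la\tau,a\ra\ge0$ on $SS(\Psi F')$ near $q$. Let $\psi$ be a real $C^1$ function vanishing at a point $q'$, with $(q';d\psi_{q'})$ close to $(q;\vartheta')$. By (ii), $d\psi_{q'}(a)>0$. By Lemma~\ref{lem:base}, $D_a$ is bijective on $H^j_{\psi,q'}(\Psi F')$. By (iii) and Lemma~\ref{lem:ext},
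\[
\Ext^i_{\she_{Y,q'}}\bigl(\Phi(\she_Y\tilde\shm)_{q'},H^j_{\psi,q'}(\Psi F')\bigr)=0\qquad\text{for all }i,j .
\]
By (T3), these groups are the initial terms of the spectral sequence \eqref{eq:ss} for $\tilde\shm$, $F'$ and $\psi\circ\chi$ at $\chi^{-1}(q')$. Therefore
\[
\bigl(\rsect_{\{\psi\circ\chi\ge0\}}\shs^\mu(\tilde\shm,F')\bigr)_{\chi^{-1}(q')}=0 .
\]
As this holds for all such $q'$ and $\psi$, we get $\tilde\vartheta\notin SS(\shs^\mu(\tilde\shm,F'))$.\qed

\section{Proof of Theorem \ref{T:main}}

By (T1) there is a distinguished triangle
\[
D'F\otimes\rhom_{\shd_X}(\shm,\sho_X)\to\shs(\shm,F)\to R\dot\pi_*\shs^\mu(\shm,F)\xrightarrow{+1}.
\]
By \cite[Corollary 6.4.5 and Theorem 11.3.3]{KS1}, the first term has its micro-support in $\car(\shm)\plus SS(F)^a$. The ideal $\shi$ vanishes on $\car(\shm)\cap\dot T^*X$ by Lemma~\ref{lem:J}. So this set lies in $\shi\plus SS(F)^a$, by Lemma~\ref{lem:plus}~(ii).

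Let $(x;\theta)$ be in the micro-support of the third term. The complex $\shs^\mu(\shm,F)$ is conic, so on $\dot T^*X$ it comes from the cosphere bundle, which is proper over $X$. By \cite[Proposition 5.4.4]{KS1}, there is $p\in\dot T^*_xX$ such that the covector $\pi^*\theta$ at $p$ lies in $SS(\shs^\mu(\shm,F))$. Theorem~\ref{T:micro} gives $\rho_n=(x_n;\xi_n)\to p$ in $SS(F)$ and $c_n\to\infty$ such that
\[
c_nP(\rho_n)\to-\la\theta,\partial_\xi P(p)\ra\qquad\text{for all }P\in\shi_x .
\]
If $P$ is homogeneous of degree $m$, Taylor's formula gives
\[
P(x_n;\theta+c_n\xi_n)=c_n^{m-1}\bigl(c_nP(\rho_n)+\la\theta,\partial_\xi P(\rho_n)\ra+O(c_n^{-1})\bigr)=o(c_n^{m-1}).
\]
Since $|\theta+c_n\xi_n|$ is comparable to $c_n$, we get $d_\shi(x_n;\theta+c_n\xi_n)\to0$. As $(x_n;-c_n\xi_n)\in SS(F)^a$, this means $(x;\theta)\in\shi\plus SS(F)^a$.\qed

\section{Proof of Theorem \ref{T:cauchy}}\label{sec:cauchy}

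\begin{lemma}\label{lem:cones}
Let $j\colon\R^c\setminus\{0\}\to\R^c$ be the inclusion. Then $Rj_*\C$ lies in the triangulated category generated by the sheaves $\C_\sigma$, where $\sigma\ne\{0\}$ is an intersection of closed orthants. For each such $\sigma$, one has $SS(\C_\sigma)\subset\sigma\times\sigma^\circ$, and there is $b\in\sigma^\circ$ with $-b\notin\sigma^\circ$.
\end{lemma}

\begin{proof}
Use the \v Cech resolution for the closed covering of $\R^c\setminus\{0\}$ by the orthants. Since $\sigma\setminus\{0\}$ is convex, $Rj_*\C_{\sigma\setminus\{0\}}\simeq\C_\sigma$. The bound on the micro-support is the usual one for a closed convex cone. Any $b$ in the interior of $\sigma^\circ$ will do.
\end{proof}

To prove the theorem, we work near $x\in Z$ and write $X=Z\times\R^c$ as a real manifold. Put $F_\sigma=F\otimes\C_{Z\times\sigma}$. The cone of $F\otimes\rsect_Z\C_X\to F$ is built from the $F_\sigma$, so it is enough to prove $\shs(\shm,F_\sigma)_x=0$. Take $b$ as in Lemma~\ref{lem:cones}. The complex $\shs(\shm,F_\sigma)$ is supported by the half-space $\{b\ge0\}$. Hence its stalk at $x$ vanishes as soon as $(x;b)$ is not in its micro-support. By Theorem~\ref{T:main}, it remains to see that
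\[
(x;b)\notin\shi\plus SS(F_\sigma)^a .
\]

Since $SS(F)^a\subset\shi\plus SS(F)^a$, the manifold $Z$ is non-characteristic for $F$. So $SS(F_\sigma)\subset SS(F)+(X\times\sigma^\circ)$ near $x$. If our claim failed, there would be $(x_n;\xi_n)\in SS(F)$ and $b_n\in\sigma^\circ$ with $x_n\to x$ and $d_\shi(x_n;b+b_n+\xi_n)\to0$. The numbers $\lambda_n=|b+b_n|$ are bounded away from $0$, because $-b\notin\sigma^\circ$. We may assume that $\theta_n=(b+b_n)/\lambda_n$ tends to a unit covector $\theta$, which is conormal to $Z$. By homogeneity $d_\shi(x_n;\theta_n+\xi_n/\lambda_n)\to0$. Thus $(x;\theta)\in\shi\plus SS(F)^a$, contrary to the hypothesis. This proves the first assertion.

Now let $Z$ be complex of codimension $d$. At the points of the support of $F$ it is non-characteristic for $\shm$, by Lemma~\ref{lem:plus}~(ii). The second assertion then follows from the adjunction formula \cite[(7.5)]{KS2}, which for non-characteristic $Z$ reads
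\begin{equation}\label{eq:adj}
\shs(\shm_Z,F|_Z)\simeq\shs(\shm,F_Z)|_Z[2d].
\end{equation}
This completes the proof.\qed

\begin{proof}[Proof of Corollary \ref{C:db}]
Take coordinates $z=(z',z'')$ with $M=\R^n$ and $Z=\{z'=0\}$, $z'\in\C^d$. Near $N$, Theorem~\ref{T:cauchy} applies to $F=\C_M$ and the real submanifold $\{\re z'=0\}$. It shows that $\rsect_N\C_M\to\C_M$ induces
\[
\shs(\shm,\C_M)|_N\simeq\shs(\shm,\C_N)|_N[d],
\]
where we omit orientation sheaves. Moreover $Z$ is non-characteristic for $\shm$ along $N$. Indeed, a nonzero $\zeta\in\car(\shm)\cap T^*_ZX$ over $N$ could be rescaled so that $\re\zeta\ne0$, and then $\re\zeta=\zeta-i\im\zeta$ would lie in $\shi\plus T^*_MX$. Apply \eqref{eq:adj} to $\C_N$, and use $\shd b_M\simeq\thom(\C_M,\sho_X)[n]$ and $\shd b_N\simeq\thom(\C_N,\sho_Z)[n-d]$.
\end{proof}

\section{Proof of Theorem \ref{T:converse}}

If (i) holds, then $\shm\boxtimes\shd_S$ is regular along $V\times T^*S$ on $U\times T^*S$, and (ii) follows from Theorem~\ref{T:micro}. From now on we assume (ii) and fix $p\in V$.

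\subsection{Reduction to one vector field}

We first reduce to the case where $V$ is regular involutive, by means of a dummy variable as in \cite{KK}. Let $(z;\zeta)$ be the coordinates of $T^*\C$. Condition (ii) passes to $\shm\boxtimes\shd_\C$ and $V\times T^*\C$, and the latter is regular involutive near $\tilde p=(p,(0;1))$. Let us check that regularity at $\tilde p$ implies regularity at $p$.

Choose coordinates with $\xi_1(p)=1$. Put $E=\she_{X,p}$ and $\tilde E=\she_{X\times\C,\tilde p}$, and let $\tilde E'\subset\tilde E$ be the commutant of $D_z$. The division theorem \cite{SKK,S} gives a decomposition of right $E$-modules
\[
\tilde E=z\tilde E\oplus(D_z-D_{x_1})\tilde E'\oplus E,
\]
whose last projection sends $\tilde E(m)$ to $E(m)$. Let $L$ be any lattice in $N=(\she_X\shm)_p$. We obtain a retraction $\tilde E\otimes_EN\to N$ sending $\tilde E(m)(1\otimes L)$ into $E(m)L$.

Let $A_j\in E(1)$ have symbols which generate the ideal of $V$. Regularity at $\tilde p$ gives a lattice $\tilde L$ stable by the $A_j$. We may assume $1\otimes L\subset\tilde L\subset\tilde E(m)(1\otimes L)$ for some $m$. Then $\{u\in N;\ 1\otimes u\in\tilde L\}$ is an $E(0)$-module which is stable by the $A_j$ and lies between $L$ and $E(m)L$. It is the required lattice.

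So assume that $V$ is regular involutive. There is a contact transformation $\chi$, with a quantization $\Phi$, defined on a $\C^\times$-conic neighborhood of $p$, which sends $V$ to $\{\tau_1=\dots=\tau_d=0\}$. Put $q=\chi(p)$, and let now $N=\Phi(\she_X\shm)_q$.

It suffices to find, for each $k$ separately, a lattice of $N$ stable by $D_{t_k}$. Indeed, for any lattice $L$, the sum $\sum_lD_{t_k}^lL$ is then a lattice. It is stable by $D_{t_k}$ and by every $D_{t_j}$ which preserves $L$, so we can treat $k=1,\dots,d$ in turn.

Fix $k$, write $t=t_k$, and call $y$ the remaining coordinates, so that $q=(0,0;0,\eta_0)$ with $\eta_0\neq0$. Let $R$ be the ring of germs of microdifferential operators at $q$, and $R'\subset R$ the ring of operators in $(y,D_y)$ alone. The module $N$ is supported by $\{\tau=0\}$.

\subsection{A vanishing lemma}

\begin{lemma}\label{lem:van}
One has $\RHom_R(N,R/RtD_t)=0$.
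\end{lemma}

\begin{proof}
Let $S$ be a copy of the $y$-space, with coordinates $y'$, and let $q'=(0;-\eta_0)\in T^*S$. Extend $\chi$ and $\Phi$ by the identity in $(y',D_{y'})$. Let $\shk$ be the regular holonomic module in the variables $(t,y,y')$ defined by
\[
tD_tu=(y_i-y_i')u=(D_{y_i}+D_{y'_i})u=0 .
\]
Up to a shift, its complex of holomorphic solutions $G$ is $Rj_*\C_{\{t\ne0\}}\boxtimes\C_{\{y=y'\}}$. By the division theorem, the stalk of $\she\shk$ at $(q,q')$ is isomorphic to $R/RtD_t$ as an $R$-module.

Fix $\lambda\in\C^\times$, put $p_\lambda=\lambda\cdot(p,q')$ and $q_\lambda=\lambda\cdot(q,q')$, and let $\Psi$ be given by (T3) at $p_\lambda$. Take $\sigma\subset\C_t$ and $b$ as in Lemma~\ref{lem:cones}, and put
\[
F_\sigma=\Psi^{-1}(\C_\sigma\boxtimes\C_{\{y=y'\}}),\qquad\psi=\re(bt)\circ\chi,\qquad f=\tau\circ\chi .
\]
On $SS(F_\sigma)$ near $p_\lambda$ we have $\psi\ge0$ and $f\in\sigma^\circ$. The function $f$ vanishes on $V\times T^*S$, and $-\la d\psi,H_f\ra=-b\notin\sigma^\circ$. By (ii), $d\psi$ is not in the micro-support of $\shs^\mu(\shm\boxtimes\shd_S,F_\sigma)$ at $p_\lambda$. This complex is supported by $\{\psi\ge0\}$, so its stalk at $p_\lambda$ is zero. By Lemma~\ref{lem:cones}, the same is true with $\Psi^{-1}G$ in place of $F_\sigma$. Since $\sht(G)$ is concentrated in degree $0$, we deduce from (T3) and \eqref{eq:ss} that
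\[
\RHom_R(N,\sht(G)_{q_\lambda})=0\qquad\text{for all }\lambda\in\C^\times .
\]
Here $R$ acts along the whole orbit $O=\{q_\lambda;\ \lambda\in\C^\times\}$, because $\she$ is constant on $\C^\times$-orbits.

Let $N_\bullet$ be a resolution of $N$ by free $R$-modules of finite rank. We have shown that $\Hom_R(N_\bullet,\sht(G)|_O)$ is an exact complex of sheaves on $O$. The sheaf $\sht(G)$ is conic and $O/\R_{>0}$ is compact, so (T4) says that $\sht(G)|_O$ is acyclic, with $R/RtD_t$ as its module of sections. Taking sections over $O$ gives the lemma.
\end{proof}

\subsection{End of the proof}

We shall embed $N$ in a partial de Rham module. Over operators of infinite order this is always possible, by the structure theorem of \cite{SKK}. Lemma~\ref{lem:van} allows us to do it with operators of finite order.

We use the following facts on non-characteristic restriction \cite[Ch.~II, \S\S3.5 and 5.3]{SKK}. Let $N'$ be a finitely generated $R$-module supported by $\{\tau=0\}$. Then $t$ is injective on $N'$. The quotient $N'/tN'$ is finitely generated over $R'$, and is zero only if $N'=0$. Functorially in $N'$,
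\begin{equation}\label{eq:dual}
\RHom_R(N',R/Rt)[1]\simeq\RHom_{R'}(N'/tN',R').
\end{equation}

Right multiplication by $D_t$ gives an exact sequence of $(R,R')$-bimodules, all flat over $R'$:
\[
0\to R/Rt\to R/RtD_t\to R/RD_t\to0 .
\]
Tensor it over $R'$ with $N_0=N/tN$, and put $N_1=(R/RD_t)\otimes_{R'}N_0$. The connecting morphism and \eqref{eq:dual} give a map, functorial in $N'$,
\[
c_{N'}\colon\Hom_R(N',N_1)\to\Ext^1_R(N',(R/Rt)\otimes_{R'}N_0)\simeq\Hom_{R'}(N'/tN',N_0).
\]
Since $N_0$ has a finite resolution by finitely generated projective modules, Lemma~\ref{lem:van} implies $\RHom_R(N,(R/RtD_t)\otimes_{R'}N_0)=0$. Hence $c_N$ is bijective.

Let $u\colon N\to N_1$ satisfy $c_N(u)=\id_{N_0}$, and let $\bar u\colon N/tN\to N_1/tN_1$ be the induced map. Functoriality gives $\id_{N_0}=c_{N_1}(\id_{N_1})\circ\bar u$, so $\bar u$ is injective. As $t$ is injective on the image of $u$, the module $\ker u/t\ker u$ embeds in $\ker\bar u=0$. Therefore $\ker u=0$.

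The module $N_1$ is generated by finitely many elements killed by $D_t$, so it has a lattice stable by $D_t$. The intersection of this lattice with $N$ is a lattice of $N$ stable by $D_t$.\qed

\section{Proof of Proposition \ref{P:sharp}}

If such a $Q$ exists, then $(0;\theta)\in\shi\plus T^*_MX$ by Theorem~\ref{T:main}. Conversely, assume that there is no such $Q$. We shall show that $d_\shi(\theta+i\xi)$ is bounded away from $0$ for $\xi\in\R^n$.

Fix any $Q$ of degree $<m$. The operator $(P+Q)(D)$ is bijective on the germs at $0$ of distributions supported by $\{\la\theta,x\ra\ge|x|^2\}$. Solving the equation with right-hand side $\delta$ and cutting off, we find compactly supported distributions $u$ and $g$ with $(P+Q)(D)u=\delta+g$, where $g$ is supported by $\{\la\theta,x\ra>\eps\}$ for some $\eps>0$. Let $\zeta=s\theta+i\xi$, with $s>0$ and $\xi$ real, be a zero of $P+Q$. Testing against $e^{-\la\zeta,x\ra}$ gives $1\le C(1+|\zeta|)^\nu e^{-\eps s}$, that is,
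\begin{equation}\label{eq:garding}
s\le C'\log(2+|\zeta|).
\end{equation}

Take $Q=0$. By homogeneity, $P(s\theta+i\xi)\ne0$ for all real $s\ne0$ and all real $\xi$. So we may normalize $P(\theta)=1$, and for real $\xi$ the roots of $w\mapsto P(\xi+w\theta)$ are real. In particular $P$ has real coefficients.

Suppose that $P$ and its derivative $\partial_\theta P$ vanish at some $\xi_0\in\R^n\setminus\{0\}$. Then $P(\xi_0+w\theta)=w^kh(w)$ with $k\ge2$ and $h(0)\ne0$. Choose $Q$ homogeneous of degree $m-1$ with $Q(\xi_0)=(-i)^{k+1}h(0)$. For $\zeta=i\lambda(\xi_0+w\theta)$, the equation $(P+Q)(\zeta)=0$ reads
\[
i\lambda w^kh(w)+Q(\xi_0+w\theta)=0 .
\]
As $\lambda\to+\infty$, it has a root $w=-i\lambda^{-1/k}(1+o(1))$. Then $s\sim\lambda^{1-1/k}$ and $|\zeta|=O(\lambda)$, which contradicts \eqref{eq:garding}.

Thus the real polynomials $P$ and $\partial_\theta P$ have no common zero in $\R^n\setminus\{0\}$. For large real $\xi$ it follows that
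\[
|P(\theta+i\xi)|=|P(\xi)-i\,\partial_\theta P(\xi)|+O(|\xi|^{m-2})\ge c|\xi|^{m-1}
\]
with $c>0$. Since $P(\theta+i\xi)$ never vanishes, $d_\shi(\theta+i\xi)$ is bounded away from $0$. Hence $(0;\theta)\notin\shi\plus T^*_MX$.\qed

\end{document}
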